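\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\rest}[1]{\overline{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ev}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ZI}{ZI}
\DeclareMathOperator{\ISub}{ISub}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Tensor-restriction categories without braiding or firmness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Heunen and Lemay built a restriction category from a firm braided monoidal category, and proposed seven axioms for the outcome.
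We show that those axioms do not characterise the construction, and give four independent axioms that do.
With central idempotents in place of subunits, the characterisation holds for all monoidal categories and is a 2-equivalence.
It follows from a reconstruction theorem that also covers Cockett and Lack's categories of partial maps and applies to bicategories.
\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}

A partial map is usually presented as a total map on a smaller domain. Cockett and Lack proved that a restriction category has such a presentation whenever its restriction idempotents split: it can be rebuilt from its total maps and a stable system of monomorphisms~\cite[Theorem~3.4]{CL}.

Tensor topology~\cite{EHT} offers a different supply of domains. A subunit $s \colon S \rightarrowtail I$ of a monoidal category behaves like an open set, and a morphism $A \otimes S \to B$ like a map $A \to B$ defined over that open set. For a firm braided monoidal category, Heunen and Lemay organised these maps into a monoidal restriction category, in which no nontrivial restriction idempotent splits. Their main theorem states that a firm monoidal restriction category satisfying seven axioms (TR1)--(TR7) is obtained in this way from its total maps~\cite[Theorem~5.16]{HL}.\footnote{Statements and numbering from~\cite{HL} refer to arXiv:2009.12432.} They asked whether the axioms are independent, and whether the theory generalises to bicategories.

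This article removes both hypotheses on the monoidal category. We carry out the construction for the central idempotents~\cite{BH} of an arbitrary monoidal category, and characterise the outcome by four independent axioms (Theorem~\ref{thm:main} and Proposition~\ref{prop:independent}). The same four axioms characterise the original construction with subunits. We determine all strong monoidal restriction functors between the resulting categories, and obtain a 2-equivalence (Theorem~\ref{thm:equivalence}). One axiom on its own, a two-sided form of (TR3), characterises the full monoidal subcategories of the categories built from all central idempotents (Theorem~\ref{thm:embedding}).

In the firm case this is also a correction. Read literally, (TR7) forces the restriction structure to be trivial. That is easily mended, but then a category with five objects satisfies all seven axioms without being of the required form (Proposition~\ref{prop:counterexample}). The equivalence of categories in~\cite[Theorem~5.18]{HL} needs a further condition on functors as well. The construction itself is not affected.

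Behind these results lies a theorem that involves no tensor product. We weaken the splitting of a restriction idempotent to a universal property, and show that restriction categories that are \emph{weakly split} in this sense are 2-equivalent to categories with a \emph{system of domains} (Theorems~\ref{thm:objects} and~\ref{thm:morphisms}). Stable systems of monomorphisms and semilattices of central idempotents are two such systems. The equivalence respects products, so it passes to monoidal categories that need not satisfy (TR3), and to bicategories (Corollary~\ref{cor:bicategories}). This answers the question about bicategories when the restriction structure is placed on 2-cells.

Several ingredients have precedents. The extents in our axioms are the restrictions of the maximal restriction-subunit points suggested in~\cite[Section~6]{HL}. Systems of domains are a variant of Lawvere's comprehension~\cite{Law}, and weak splittings resemble quotients in effectus theory~\cite{CJWW}. Restriction categories were generated from semilattice fibrations in~\cite{CG}, and compact inverse categories were decomposed over their idempotent scalars in~\cite{CH}. Lanfranchi and Lemay~\cite{LL} describe an arbitrary restriction category by the total maps of its splitting, which adds objects; here the objects stay the same.

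Section~\ref{sec:idempotents} collects what we need about central idempotents. Section~\ref{sec:construction} builds a restriction category from a system of domains, and Section~\ref{sec:weaklysplit} identifies the restriction categories so obtained. Section~\ref{sec:tensor} proves the main theorem, and Section~\ref{sec:comparison} treats independence and the seven earlier axioms. All categories are small relative to some universe. Semilattices have finite meets, including a top element $1$, and their homomorphisms preserve these.

\section{Central idempotents}\label{sec:idempotents}

This section reviews central idempotents, in a form that avoids half-braidings. The facts are known~\cite{BD,BH}, but the proofs are short enough to include. We suppress associators and unitors, write $A$ for the identity on $A$, and write $U,V,W$ for the domains of morphisms $u,v,w$ into the tensor unit $I$.

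\begin{definition}
A \emph{central idempotent} in a monoidal category $\cat{C}$ is a morphism $u \colon U \to I$ such that $u \otimes A \otimes U$ and $U \otimes A \otimes u$ are invertible for every object $A$. An object $E$ \emph{restricts to} $u$ when $E \otimes u$ is invertible.
\end{definition}

\begin{lemma}\label{lem:idempotent}
Let $u$ be a central idempotent.
\begin{enumerate}
\item[(a)] $u \otimes U = U \otimes u$.
\item[(b)] An object $E$ restricts to $u$ if and only if $u \otimes E$ is invertible, if and only if $E \otimes u$ is split epic. In that case $A \otimes E$ and $E \otimes A$ restrict to $u$ as well.
\item[(c)] For a morphism $k$, the morphism $k \otimes U$ is invertible if and only if $\cat{C}(E,k)$ is bijective for all $E$ that restrict to $u$. This holds for $k = A \otimes u \otimes B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both $a = u \otimes U$ and $b = U \otimes u$ are invertible. From $a \circ (a \otimes U) = u \otimes u \otimes U = a \circ (b \otimes U)$ we get $a \otimes U = b \otimes U$, and so $a \otimes u = b \otimes u$. This says $a \circ (U \otimes b) = b \circ (U \otimes b)$, whence $a=b$.

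(b) The first equivalence follows from
\[ (E \otimes u) \circ (u \otimes E \otimes U) = (u \otimes E) \circ (U \otimes E \otimes u), \]
and implies the last claim. By (a), any $h \colon E \to A \otimes U$ satisfies
\begin{equation}\label{eq:lift}
h \circ (E \otimes u) = (A \otimes U \otimes u) \circ (h \otimes U) = \big((A \otimes u) \circ h\big) \otimes U.
\end{equation}
Taking $A=E$ shows that a section of $E \otimes u$ is an inverse.

(c) Let $E$ restrict to $u$. Composition with $A \otimes u$ is a function $\cat{C}(E,A \otimes U) \to \cat{C}(E,A)$, natural in $A$. It is injective by~\eqref{eq:lift}, and $g$ is the image of $(g \otimes U) \circ (E \otimes u)^{-1}$. So $\cat{C}(E,k)$ is bijective exactly when $\cat{C}(E,k \otimes U)$ is. The domain and codomain of $k \otimes U$ restrict to $u$, so the Yoneda lemma finishes the proof.
\end{proof}

Write $v \leq u$ when $v$ factors through $u$.

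\begin{proposition}\label{prop:ZI}
For central idempotents, $v \leq u$ if and only if $V$ restricts to $u$. In that case the factorisation is unique, and every object that restricts to $v$ restricts to $u$. Up to isomorphism over $I$, the central idempotents form a semilattice $\ZI(\cat{C})$ with meet $u \otimes v$.
\end{proposition}
\begin{proof}
If $v \leq u$ and $E \otimes v$ is invertible, then $E \otimes u$ is split epic and so invertible. This applies to $E=V$. Conversely, if $V$ restricts to $u$, then $v$ factors uniquely through $u$ by Lemma~\ref{lem:idempotent}(c). The morphisms $u \otimes v \otimes A \otimes U \otimes V$ and $U \otimes V \otimes A \otimes u \otimes v$ are each composites of two isomorphisms, so $u \otimes v$ is a central idempotent below $u$ and $v$. If $w \leq u$ and $w \leq v$, then $W \otimes u \otimes v = (W \otimes v) \circ (W \otimes u \otimes V)$ is invertible.
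\end{proof}

This is the semilattice of~\cite[Section~2]{BH}. Indeed, $(u \otimes A \otimes U) \circ (U \otimes A \otimes u)^{-1}$ is the unique factorisation of $u \otimes A$ through $A \otimes u$, and so defines a half-braiding. Conversely, such a half-braiding reduces the conditions in our definition to the case $A=I$.

\begin{definition}
A \emph{base} for $\cat{C}$ is a subset $L \subseteq \ZI(\cat{C})$ that contains $1$, and in which any two elements have a greatest lower bound $u \wedge v$.
\end{definition}

\begin{example}
Every monoidal category has the base $\ZI(\cat{C})$. In a braided monoidal category, $u$ is a central idempotent as soon as $u \otimes U$ and $U \otimes u$ are invertible. The monic central idempotents are then the \emph{subunits}, forming a set $\ISub(\cat{C})$. The category is \emph{firm} when they are closed under tensor product~\cite{EHT}, and then they form a base.
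\end{example}

\begin{example}
Subunits can form a base without firmness. Regard the lattice $0<z<c<a,b<1$, with $a$ and $b$ incomparable, as a category, and double the arrow $z \to c$. Let the tensor product be the meet, except that $z \otimes x = x \otimes z = 0$ for $x \neq 1$. Its action on arrows is forced by the unit laws, and gives a strict symmetric monoidal category. The subunits form the lattice $\{0,a,b,1\}$, but $a \otimes b = c \to 1$ is not monic.
\end{example}

\section{Restriction categories from domains}\label{sec:construction}

We now give one construction that covers both categories of partial maps and the construction of~\cite{HL}.

\begin{definition}\cite[Section~2.1]{CL}
A \emph{restriction category} assigns to each $f \colon A \to B$ a morphism $\rest{f} \colon A \to A$ such that, whenever the composites make sense,
\[
f \circ \rest{f} = f, \quad
\rest{f} \circ \rest{g} = \rest{g} \circ \rest{f}, \quad
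\rest{g \circ \rest{f}} = \rest{g} \circ \rest{f}, \quad
\rest{g} \circ f = f \circ \rest{g \circ f}.
\]
A \emph{restriction functor} is a functor that preserves this assignment.
\end{definition}

We use the following consequences freely~\cite[Lemmas~2.1 and~2.2]{CL}. The \emph{total} morphisms, those with $\rest{f}=1$, form a subcategory $\cT[\cat{X}]$ of the restriction category $\cat{X}$ that contains all monomorphisms. The \emph{restriction idempotents} $e = \rest{e}$ on $A$ form a semilattice $\cO(A)$ under composition. For $f \colon A \to B$ and $b \in \cO(B)$ put $f^*b = \rest{b \circ f}$. Then $f^*$ preserves binary meets, and
\[
b \circ f = f \circ f^*b, \quad
\rest{g \circ f} = f^*\rest{g}, \quad
(g \circ f)^* = f^*g^*, \quad
f^*1 = \rest{f}, \quad
e^*a = e \wedge a
\]
for $e,a \in \cO(A)$. In particular $\cO$ is a presheaf of semilattices on $\cT[\cat{X}]$.

\begin{definition}\label{def:domains}
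Let $\cat{C}$ be a category with a presheaf of semilattices $\cO$, whose action we write $g^*$. Suppose given upward closed subsets $\Phi(A) \subseteq \cO(A)$ that contain $1$ and are invariant under isomorphisms of $\cat{C}$. For $e \in \cO(A)$, say that:
\begin{itemize}
\item $g \colon E \to A$ \emph{lands in} $e$ when $g^*e \in \Phi(E)$;
\item $k \colon D \to A$ \emph{covers} $e$ when each $g$ that lands in $e$ factors uniquely through~$k$.
\end{itemize}
The pair $(\cO,\Phi)$ is a \emph{system of domains} when for each $e \in \cO(A)$ there is a morphism $m_e \colon A_e \to A$ that lands in $e$, covers $e$, and for which $m_e^*$ restricts to a bijection $\down e \to \down m_e^*e$ of downsets.
\end{definition}

The morphism $m_e$ is unique up to unique isomorphism. We choose one for each $e$, with $m_1=1_A$. Being a meet-preserving bijection, $m_e^* \colon \down e \to \down m_e^* e$ is an order isomorphism.

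\begin{example}\label{ex:monics}
Let $\mathcal{M}$ be a class of monomorphisms containing the isomorphisms and closed under composition and pullback. Take for $\cO(A)$ the $\mathcal{M}$-subobjects of $A$, and put $\Phi(A)=\{1\}$. A morphism lands in a subobject exactly when it factors through it, and this is a system of domains.
\end{example}

\begin{example}\label{ex:base}
Let $L$ be a base for a monoidal category. Take for $\cO$ the constant presheaf $L$, and for $\Phi(A)$ the set of those $u \in L$ to which $A$ restricts. Now $g \colon E \to A$ lands in $u$ exactly when $E$ restricts to $u$. By Lemma~\ref{lem:idempotent} and Proposition~\ref{prop:ZI} this is a system of domains, with $m_u = A \otimes u$.
\end{example}

Fix a system of domains. Consider a pair $\varphi=[e,f]$ with $e \in \cO(A)$ and $f \colon A_e \to B$. We can evaluate it at any $g$ that lands in $e$, by setting $\varphi\ev{g} = f \circ \tilde{g}$, where $m_e \circ \tilde{g} = g$. Thus $\varphi\ev{m_e}=f$, and
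\begin{equation}\label{eq:natural}
\varphi\ev{g \circ h} = \varphi\ev{g} \circ h \qquad \text{if both $g$ and $g \circ h$ land in $e$.}
\end{equation}
For $b \in \cO(B)$, let $\varphi^*b$ be the unique element below $e$ with $m_e^*\varphi^*b = m_e^*e \wedge f^*b$. Then $\varphi^*$ is monotone and $\varphi^*1=e$. Applying $\tilde{g}^*$ gives
\begin{equation}\label{eq:pullback}
g^*\varphi^*b = g^*e \wedge \varphi\ev{g}^*b \qquad \text{if $g$ lands in $e$.}
\end{equation}
Because $\Phi$ is upward closed, if $g$ lands in $\varphi^*b$, then $g$ lands in $e$ and $\varphi\ev{g}$ lands in $b$. So the following makes sense.

\begin{definition}
For a category $\cat{C}$ with a system of domains, define $\cP[\cat{C}]$ as follows:
\begin{itemize}
\item objects are those of $\cat{C}$;
\item morphisms $A \to B$ are pairs $[e,f]$ with $e \in \cO(A)$ and $f \colon A_e \to B$;
\item the composite of $\varphi=[e,f]$ and $\psi=[b,l]$ is $\psi \circ \varphi = [c,\psi\ev{\varphi\ev{m_c}}]$, where $c = \varphi^*b$;
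\item the restriction of $[e,f]$ is $[e]:=[e,m_e]$, and the identity is $[1]$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:P}
$\cP[\cat{C}]$ is a restriction category, and $f \mapsto [1,f]$ identifies $\cat{C}$ with $\cT[\cP[\cat{C}]]$. The map $e \mapsto [e]$ identifies the presheaf $\cO$ with the presheaf of restriction idempotents.
\end{proposition}
\begin{proof}
Take $\varphi$, $\psi$ and $c$ as in the definition. If $g$ lands in $c$, write $g = m_c \circ \tilde{g}$ and apply~\eqref{eq:natural} twice to get
\begin{equation}\label{eq:composite}
(\psi \circ \varphi)\ev{g} = \psi\ev{\varphi\ev{m_c}} \circ \tilde{g} = \psi\ev{\varphi\ev{g}}.
\end{equation}
Next, $(\psi \circ \varphi)^* = \varphi^*\psi^*$. Indeed both sides take values below $c$, and for $m=m_c$ equation~\eqref{eq:pullback} gives
\[
m^*\varphi^*\psi^*x
= m^*e \wedge \varphi\ev{m}^*b \wedge \psi\ev{\varphi\ev{m}}^*x
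= m^*c \wedge (\psi \circ \varphi)\ev{m}^*x
= m^*(\psi \circ \varphi)^*x.
\]
Two morphisms are equal when they have the same first component and the same evaluations. If $\chi$ has first component $x$, then $\chi \circ (\psi \circ \varphi)$ and $(\chi \circ \psi) \circ \varphi$ both have first component $\varphi^*\psi^*x$, and by~\eqref{eq:composite} both evaluate at $g$ to $\chi\ev{\psi\ev{\varphi\ev{g}}}$. So composition is associative.

We have $[a]\ev{g}=g$ and $[a]^*x = a \wedge x$. Hence $\varphi \circ [a]$ has first component $a \wedge e$, while $[b] \circ \varphi$ has first component $\varphi^*b$, and both evaluate at $g$ to $\varphi\ev{g}$. This yields the identity laws, and
\[
\varphi \circ [e] = \varphi, \quad
[e] \circ [a] = [a \wedge e], \quad
\rest{\varphi \circ [a]} = [a \wedge e], \quad
[b] \circ \varphi = \varphi \circ [\varphi^*b],
\]
which give the four restriction axioms. The remaining claims follow from $[1,f]\ev{g} = f \circ g$ and $[1,f]^*=f^*$.
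\end{proof}

Example~\ref{ex:monics} gives the usual category of $\mathcal{M}$-partial maps. We write $\cS[\cat{C},L]$ for the category given by Example~\ref{ex:base}, so that
\[ \cS[\cat{C},L](A,B) = \coprod_{u \in L} \cat{C}(A \otimes U,B). \]
When $L$ is closed under tensor product, composition in $\cS[\cat{C},L]$ is
\begin{equation}\label{eq:Scomposition}
[v,g] \circ [u,f] = [u \otimes v,\, g \circ (f \otimes V)].
\end{equation}
So for firm $\cat{C}$, the category $\cS[\cat{C},\ISub(\cat{C})]$ is the one of~\cite[Definition~3.1]{HL}.

\section{Weakly split restriction categories}\label{sec:weaklysplit}

The aim of this section is to recognise the categories $\cP[\cat{C}]$, together with all restriction functors between them.

\begin{definition}
Let $e \in \cO(A)$ in a restriction category $\cat{X}$.
\begin{itemize}
\item We say that $e$ \emph{supports} $A$ when each $f \colon A \to B$ with $\rest{f}=e$ equals $g \circ e$ for a unique total $g$, its \emph{total extension}.
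\item A \emph{chart} for $e$ consists of a total $m \colon D \to A$ and a morphism $d \colon A \to D$ with $m \circ d = e$ and $d \circ m \in \cO(D)$. It is \emph{universal} when $m^*e$ supports~$D$.
\end{itemize}
We call $\cat{X}$ \emph{weakly split} when every restriction idempotent has a universal chart.
\end{definition}

In a chart, $\rest{d} = \rest{m \circ d} = e$ and $d \circ m = \rest{d \circ m} = m^*e$. A splitting of $e$ is a chart with $d \circ m = 1$, and so is universal.

\begin{lemma}\label{lem:chart}
Let $(m,d)$ be a chart for $e$.
\begin{enumerate}
\item[(a)] $d$ is determined by $m$ and $e$, and $m^*$ restricts to a bijection $\down e \to \down m^*e$.
\item[(b)] The chart is universal if and only if each $f$ with $\rest{f}=e$ equals $g \circ d$ for a unique total $g$.
\item[(c)] If $g \colon E \to A$ is total and $g^*e$ supports $E$, then $g = m \circ h$ for a unique total $h$. It satisfies $d \circ g = h \circ g^*e$.
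\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $(m,d')$ is another chart for $e$, then
\[ d' = d' \circ m \circ d = m^*e \circ d = d \circ m \circ d = d. \]
The inverse of $m^*$ is $d^*$, because $d^*m^*a = e \wedge a$ and $m^*d^*b = m^*e \wedge b$.

(b) Precomposition with $m$ and with $d$ are inverse bijections between morphisms with restriction $e$ and morphisms with restriction $m^*e$. Under them $g \circ d$ corresponds to $g \circ m^*e$.

(c) The morphism $d \circ g$ has restriction $g^*e$; let $h$ be its total extension. Then $m \circ h \circ g^*e = e \circ g = g \circ g^*e$, so $m \circ h = g$ by uniqueness of total extensions. Conversely, if $m \circ h = g$, then $d \circ g = m^*e \circ h = h \circ h^*m^*e = h \circ g^*e$, so a total such $h$ is the total extension of $d \circ g$.
\end{proof}

\begin{lemma}\label{lem:support}
If $(m,d)$ is a universal chart for $e \in \cO(A)$, the following are equivalent: $e$ supports $A$; some $a \leq e$ supports $A$; $m$ is invertible.
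\end{lemma}
\begin{proof}
Suppose $a \leq e$ supports $A$, and let $k$ be the total extension of $d \circ a$. Then $m \circ k \circ a = a$, so $m \circ k = 1$. Hence
\[ d = d \circ m \circ k = m^*e \circ k = k \circ k^*m^*e = k \circ e = k \circ m \circ d, \]
and $k \circ m = 1$ by Lemma~\ref{lem:chart}(b). If $m$ is invertible, then $g \circ e = (g \circ m) \circ d$ and Lemma~\ref{lem:chart}(b) show that $e$ supports $A$.
\end{proof}

Let $\cat{X}$ be weakly split, and let $\Phi(A)$ consist of the restriction idempotents that support $A$. It contains $1$, is invariant under isomorphisms, and is upward closed by Lemma~\ref{lem:support}. Choose universal charts $(m_e,d_e)$, with $m_1=d_1=1$. By Lemma~\ref{lem:chart}, the morphisms $m_e$ exhibit $(\cO,\Phi)$ as a system of domains on $\cT[\cat{X}]$.

\begin{theorem}\label{thm:objects}
For any system of domains on $\cat{C}$, the restriction category $\cP[\cat{C}]$ is weakly split and induces the given system on $\cat{C}$. For any weakly split $\cat{X}$, the assignment $\varepsilon[e,f] = f \circ d_e$ is an isomorphism of restriction categories $\cP[\cT[\cat{X}]] \to \cat{X}$.
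\end{theorem}
\begin{proof}
In $\cP[\cat{C}]$ put $d_e = [e,1_{A_e}] \colon A \to A_e$. Then $f \circ d_e = [e,f]$ for total $f$, and in particular $m_e \circ d_e = [e]$. The composite $d_e \circ m_e$ has first component $m_e^*e$ and evaluates at $g$ to $d_e\ev{m_e \circ g}=g$, so it equals $[m_e^*e]$. Thus $(m_e,d_e)$ is a chart, and it is universal by Lemma~\ref{lem:chart}(b). By Lemma~\ref{lem:support}, $[e]$ supports $A$ exactly when $m_e$ is invertible.

If $m_e$ is invertible, then $e \in \Phi(A)$ by invariance of $\Phi$. Conversely, if $e \in \Phi(A)$, then $1_A$ lands in $e$, so $m_e \circ h = 1$ for some $h$. Then $h \circ m_e = 1$, because $m_e$ factors uniquely through itself. Together with Proposition~\ref{prop:P}, this proves the first claim.

The assignment $\varepsilon$ is bijective on homsets by Lemma~\ref{lem:chart}(b), fixes total maps, and preserves restrictions. It remains to see that it preserves composites. For $\varphi=[e,f]$ and $g$ landing in $e$, Lemma~\ref{lem:chart}(c) gives
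\[ \varepsilon\varphi \circ g = \varphi\ev{g} \circ g^*e. \]
Taking $g=m_e$ shows $m_e^*(\varepsilon\varphi)^*b = m_e^*e \wedge f^*b$, so $(\varepsilon\varphi)^*=\varphi^*$. Hence, for $\psi=[b,l]$, the morphism $\varepsilon\psi \circ \varepsilon\varphi$ has restriction $c=\varphi^*b$. For $m=m_c$, using the displayed equation twice and then~\eqref{eq:pullback},
\[
\varepsilon\psi \circ \varepsilon\varphi \circ m
= \psi\ev{\varphi\ev{m}} \circ \varphi\ev{m}^*b \circ m^*e
= (\psi \circ \varphi)\ev{m} \circ m^*c.
\]
Precomposing with $d_c$ gives $\varepsilon\psi \circ \varepsilon\varphi = \varepsilon(\psi \circ \varphi)$.
\end{proof}

\begin{definition}
A \emph{morphism} $(F,\theta) \colon \cat{C} \to \cat{C}'$ of categories with systems of domains is a functor $F$ with homomorphisms $\theta \colon \cO(A) \to \cO'(FA)$, natural in $A$, such that $Fm_e$ covers $\theta e$ for all $e$. A \emph{transformation} $(F,\theta) \Rightarrow (G,\theta')$ is a natural transformation $\alpha \colon F \Rightarrow G$ with $\alpha_A^*\theta' e = \theta e$ for all $e \in \cO(A)$.
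\end{definition}

A natural transformation between restriction functors is \emph{total} when its components are.

\begin{theorem}\label{thm:morphisms}
Restriction functors $\cP[\cat{C}] \to \cP[\cat{C}']$ correspond bijectively to morphisms $\cat{C} \to \cat{C}'$, and total natural transformations to transformations. Hence $\cT$ is a 2-equivalence from weakly split restriction categories to categories with a system of domains.
\end{theorem}
\begin{proof}
A restriction functor $H$ acts on total maps by a functor $F$, and on restriction idempotents by natural homomorphisms $\theta$. It sends charts to charts, so $Fm_e$ covers $\theta e$ by Lemma~\ref{lem:chart}(c). By Lemma~\ref{lem:chart}(a) the pair $(F,\theta)$ determines $Hd_e$, and hence determines $H[e,f] = Ff \circ Hd_e$.

Conversely, given a morphism $(F,\theta)$, let $k_e$ be the unique morphism with $Fm_e \circ k_e = m_{\theta e}$, and define
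\begin{equation}\label{eq:H}
H[e,f] = [\theta e,\, Ff \circ k_e].
\end{equation}
Then $H[1,f]=[1,Ff]$ and $H[e]=[\theta e]$, so we need only show that $H$ preserves composites. Let $\varphi=[e,f]$, $\psi=[b,l]$ and $c=\varphi^*b$. By naturality of $\theta$,
\[
m_{\theta e}^*(H\varphi)^*\theta b
= k_e^*\big((Fm_e)^*\theta e \wedge (Ff)^*\theta b\big)
= k_e^*\theta(m_e^*e \wedge f^*b)
= k_e^*\theta(m_e^*c)
= m_{\theta e}^*\theta c.
\]
So $(H\varphi)^*\theta b = \theta c$, which is therefore the first component of both $H\psi \circ H\varphi$ and $H(\psi \circ \varphi)$.

Suppose that $r$ lands in $e$ and that $g=Fr \circ h$ lands in $\theta e$. Both $k_e \circ \tilde{g}$ and $F\tilde{r} \circ h$ are factorisations of $g$ through $Fm_e$, so they agree. Hence
\[ (H\varphi)\ev{Fr \circ h} = F(\varphi\ev{r}) \circ h. \]
Apply this first to $\varphi$ and then to $\psi$, starting from $m_{\theta c} = Fm_c \circ k_c$. We get
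\[ (H\psi \circ H\varphi)\ev{m_{\theta c}} = F(\psi\ev{\varphi\ev{m_c}}) \circ k_c = H(\psi \circ \varphi)\ev{m_{\theta c}}, \]
as required.

If $\alpha \colon H \Rightarrow K$ is total and natural, taking restrictions in $Ke \circ \alpha_A = \alpha_A \circ He$ gives $\alpha_A^*Ke = He$. Conversely, a transformation $\alpha$ is natural with respect to total maps, and also to restriction idempotents, since $Ke \circ \alpha_A = \alpha_A \circ \alpha_A^*Ke$. For a chart $(m,d)$ for $e$, the morphism $Kd \circ \alpha_A$ has restriction $He = Hm \circ Hd$, so
\[
Kd \circ \alpha_A
= Kd \circ \alpha_A \circ Hm \circ Hd
= K(d \circ m) \circ \alpha_D \circ Hd
= \alpha_D \circ H(d \circ m \circ d)
= \alpha_D \circ Hd.
\]
Every morphism is $f \circ d_e$ with $f$ total, so $\alpha$ is natural throughout.

These bijections turn composition of restriction functors into composition of pairs $(F,\theta)$. So morphisms and transformations form a 2-category, and Theorem~\ref{thm:objects} gives the 2-equivalence.
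\end{proof}

Split restriction categories are the weakly split ones with $\Phi(A)=\{1\}$ throughout. Indeed, this condition forces $d_e \circ m_e = m_e^*e = 1$; and by Lemma~\ref{lem:support}, a split $e$ supports $A$ only if $e=1$. This is the case treated in~\cite[Theorem~3.4]{CL}.

By a \emph{restriction bicategory} we mean a bicategory whose hom-categories are restriction categories, and whose horizontal composition $\otimes$ satisfies $\rest{f \otimes g} = \rest{f} \otimes \rest{g}$. With one object this is a \emph{monoidal restriction category}~\cite[Definition~4.2]{HL}.

\begin{corollary}\label{cor:bicategories}
Let $\cat{C}$ be a bicategory with a system of domains on each hom-category. Restriction bicategory structures on the categories $\cP[\cat{C}(x,y)]$ that extend the structure of $\cat{C}$ correspond bijectively to natural families of homomorphisms
\[ \boxtimes \colon \cO(A) \times \cO(B) \to \cO(A \otimes B), \]
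for composable 1-cells $A$ and $B$, such that:
\begin{enumerate}
\item[(a)] $m_a \otimes m_b$ covers $a \boxtimes b$;
\item[(b)] $\boxtimes$ is associative, and has the top elements over identity 1-cells as units.
\end{enumerate}
Every restriction bicategory with weakly split hom-categories arises in this way from its total 2-cells. In the one-object case, a braiding $\sigma$ of $\cat{C}$ is a braiding of $\cP[\cat{C}]$ if and only if $\sigma^*(b \boxtimes a) = a \boxtimes b$.
\end{corollary}
\begin{proof}
A finite product of categories with systems of domains carries the componentwise system, and $\cP$ preserves such products. A restriction bicategory consists of restriction functors out of finite products of its hom-categories, and natural isomorphisms between their composites, subject to equations. Natural isomorphisms are total, so Theorems~\ref{thm:objects} and~\ref{thm:morphisms} translate all of these. Condition (a) says that $(\otimes,\boxtimes)$ is a morphism. Condition (b) says that the associators and unitors are transformations, and the last condition says the same of $\sigma$.
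\end{proof}

\section{Tensor-restriction categories}\label{sec:tensor}

We can now characterise the categories $\cS[\cat{C},L]$. First we give them their tensor product.

\begin{proposition}\label{prop:monoidal}
For any base $L$, the category $\cS[\cat{C},L]$ is a monoidal restriction category extending $\cat{C}$, with $u \boxtimes v = u \wedge v$. It is braided or symmetric when $\cat{C}$ is.
\end{proposition}
\begin{proof}
We check Corollary~\ref{cor:bicategories}(a); the other conditions are properties of meets. An object $E$ that restricts to $u \wedge v$ restricts to $u$ and to $v$. By Lemma~\ref{lem:idempotent}(c), $\cat{C}(E,-)$ then sends both factors of
\[ m_u \otimes m_v = (A \otimes B \otimes v) \circ (A \otimes u \otimes B \otimes V) \]
to bijections.
\end{proof}

Explicitly, by~\eqref{eq:H},
\begin{equation}\label{eq:Stensor}
[u,f] \otimes [v,g] = [u \wedge v,\, (f \otimes g) \circ k],
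\end{equation}
where $k$ is the unique factorisation of $A \otimes B \otimes (u \wedge v)$ through $A \otimes u \otimes B \otimes v$. For subunits in a firm category $k$ is given by the braiding, and we recover~\cite[Proposition~4.1]{HL}.

\begin{definition}\label{def:axioms}
Let $\cat{X}$ be a monoidal restriction category, and $L$ a subset of $\ZI(\cT[\cat{X}])$ containing $1$. The \emph{extent} of $u \in L$ is the greatest $e \in \cO(I)$ that factors through $u$ in $\cat{X}$, if there is one. We call $\cat{X}$ a \emph{tensor-restriction category over $L$} when:
\begin{enumerate}
\item[(T1)] every $e \in \cO(I)$ is the extent of some $u \in L$;
\item[(T2)] every $u \in L$ has an extent;
\item[(T3)] for every $A$, the map $e \mapsto A \otimes e$ is a bijection $\cO(I) \to \cO(A)$, and $A \otimes e = e \otimes A$;
\item[(T4)] if $u \in L$ has extent $e$, and $A$ restricts to $u$, then $A \otimes e$ supports $A$.
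\end{enumerate}
\end{definition}

The equation in (T3) is automatic in the braided case. No closure property of $L$ is assumed. Here is the main theorem.

\begin{theorem}\label{thm:main}
A monoidal restriction category $\cat{X}$ is a tensor-restriction category over $L$ if and only if $L$ is a base and there is a strict monoidal isomorphism of restriction categories $\cS[\cT[\cat{X}],L] \cong \cat{X}$ that is the identity on $\cT[\cat{X}]$.
\end{theorem}
\begin{proof}
In $\cS[\cat{C},L]$ we have $u \circ [v,k] = [v,u \circ k]$. So $[v] \in \cO(I)$ factors through $u$ exactly when $v \leq u$, and $u$ has extent $[u]$. This gives (T1) and (T2). Both $A \otimes [u]$ and $[u] \otimes A$ equal $[u] \in \cO(A)$, which gives (T3). Axiom (T4) holds by Theorem~\ref{thm:objects} and the definition of $\Phi$ in Example~\ref{ex:base}.

Conversely, assume (T1)--(T4). Write $e_u$ for the extent of $u \in L$, and choose $d_u \colon I \to U$ with $u \circ d_u = e_u$. Lemma~\ref{lem:idempotent}(a) gives
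\[ d_u \circ u = (u \otimes U) \circ (U \otimes d_u) = (U \otimes u) \circ (U \otimes d_u) = U \otimes e_u. \]
Hence $(A \otimes u, A \otimes d_u)$ is a chart for $A \otimes e_u$. It is universal by (T4), because $A \otimes U$ restricts to $u$. By (T1) and (T3) every restriction idempotent has the form $A \otimes e_u$, so $\cat{X}$ is weakly split. Moreover, by Lemma~\ref{lem:support},
\begin{equation}\label{eq:supports}
A \otimes e_u \text{ supports } A \iff A \text{ restricts to } u.
\end{equation}

If $v \leq u$, then $e_v$ factors through $u$, so $e_v \leq e_u$. Suppose conversely that $e_v \leq e_u$. Then $V \otimes e_v$ supports $V$ and lies below $V \otimes e_u$. By Lemma~\ref{lem:support}, $V \otimes u$ is invertible, that is, $v \leq u$. With (T1) this makes $u \mapsto e_u$ an order isomorphism $L \to \cO(I)$. In particular $L$ is a base, and $e_{u \wedge v} = e_u \circ e_v$.

By (T3), the maps $u \mapsto A \otimes e_u$ are semilattice isomorphisms $L \to \cO(A)$. They are natural, since $f^*(B \otimes e_u) = \rest{f \otimes e_u} = A \otimes e_u$ for total $f \colon A \to B$. By~\eqref{eq:supports} they identify the system of domains of Example~\ref{ex:base} with the one induced by $\cat{X}$. Finally, (T3) gives
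\[ (A \otimes e_u) \otimes (B \otimes e_v) = A \otimes B \otimes (e_u \circ e_v) = A \otimes B \otimes e_{u \wedge v}, \]
so they identify the operations $\boxtimes$ as well. Theorem~\ref{thm:objects} and Corollary~\ref{cor:bicategories} now provide the isomorphism.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\cat{X}$ be a monoidal restriction category.
\begin{enumerate}
\item[(a)] $\cat{X} \cong \cS[\cat{C},\ZI(\cat{C})]$ for some monoidal category $\cat{C}$ if and only if $\cat{X}$ satisfies {\upshape (T1)--(T4)} over $\ZI(\cT[\cat{X}])$.
\item[(b)] Suppose $\cat{X}$ is braided. Then $\cat{X} \cong \cS[\cat{C},\ISub(\cat{C})]$ for some braided $\cat{C}$ whose subunits form a base if and only if $\cat{X}$ satisfies {\upshape (T1)--(T4)} over $\ISub(\cat{X})$. In that case $\cat{C}$ is firm if and only if $\cat{X}$ is.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is immediate. For (b), monomorphisms are total, so $\ISub(\cat{X}) \subseteq \ZI(\cT[\cat{X}])$. In any $\cS[\cat{C},L]$, a total $k$ satisfies $k \circ [u,f] = [u,k \circ f]$, so it is monic exactly when it is monic in $\cat{C}$. Under either condition in (b), the categories $\cat{X}$ and $\cT[\cat{X}]$ therefore have the same subunits, and Theorem~\ref{thm:main} applies.
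\end{proof}

\begin{remark}
Centrality cannot be given up while keeping (T3). Suppose that $\cat{X}$ satisfies (T3), and that $(u,d)$ is a chart for $e \in \cO(I)$ such that $(A \otimes u, A \otimes d)$ and $(u \otimes A, d \otimes A)$ are universal for all $A$. Then $e \otimes A \otimes U = A \otimes U \otimes e$ supports $A \otimes U$, so $u \otimes A \otimes U$ is invertible by Lemma~\ref{lem:support}. Symmetrically $U \otimes A \otimes u$ is invertible, so $u$ is a central idempotent.
\end{remark}

We turn to functors. They carry more information than their action on total maps.

\begin{proposition}\label{prop:functors}
Strong monoidal restriction functors $\cS[\cat{C},L] \to \cS[\cat{C}',L']$ correspond bijectively to pairs of a strong monoidal functor $F \colon \cat{C} \to \cat{C}'$ and a homomorphism $\theta \colon L \to L'$, such that $Fu \otimes W$ is invertible whenever $\theta u = w$. If $Fu$ is a central idempotent, this condition says $\theta u \leq Fu$.

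There are total monoidal transformations $(F,\theta) \Rightarrow (G,\theta')$ only if $\theta=\theta'$, and then they are all the monoidal transformations $F \Rightarrow G$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:morphisms}, such a functor amounts to a morphism $(F,(\theta_A)_A)$ with $F$ strong monoidal, whose structure isomorphisms are transformations. The latter means $\theta_{A \otimes B}(u \wedge v) = \theta_A u \wedge \theta_B v$. Taking $A=I$ and $v=1$ shows that $\theta_B=\theta_I$ for all $B$, and any constant family of homomorphisms satisfies the equation. By Lemma~\ref{lem:idempotent}(c), $F(A \otimes u) \cong FA \otimes Fu$ covers $w$ exactly when $FA \otimes Fu \otimes W$ is invertible. This holds for all $A$ exactly when it holds for $A=I$. If $Fu$ is a central idempotent, it says that $W$ restricts to $Fu$. The claim about transformations is Theorem~\ref{thm:morphisms} for constant presheaves.
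\end{proof}

Let $\cat{MonCat}$ be the 2-category of all monoidal categories, strong monoidal functors that preserve central idempotents, and monoidal transformations that are invertible at the domains of central idempotents. Let $\cat{TRCat}$ be the 2-category of tensor-restriction categories $\cat{X}$ over $\ZI(\cT[\cat{X}])$, strong monoidal restriction functors that preserve central idempotents and their extents, and total monoidal transformations.

\begin{theorem}\label{thm:equivalence}
Taking total maps is a 2-equivalence $\cat{TRCat} \simeq \cat{MonCat}$. The same holds for firm categories on both sides, with subunits in place of central idempotents throughout.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:main} deals with objects. Since $u$ has extent $[u]$, the functor $(F,\theta)$ preserves central idempotents and their extents exactly when $F$ preserves central idempotents and $\theta u = Fu$. For any such $F$ the map $u \mapsto Fu$ is a homomorphism, because meets are tensor products. So Proposition~\ref{prop:functors} gives a bijection on 1-cells. A monoidal transformation $\alpha \colon F \Rightarrow G$ satisfies $Gu \circ \alpha_U = Fu$. By Proposition~\ref{prop:ZI}, $Fu$ and $Gu$ are then equal in $\ZI(\cat{C}')$ exactly when $\alpha_U$ is invertible. This gives the bijection on 2-cells. The argument for subunits is identical.
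\end{proof}

Between braided categories, every strong monoidal functor preserves central idempotents, so there the condition on 1-cells of $\cat{MonCat}$ is empty.

The last result of this section shows that (T1), (T2) and (T4) only concern which objects are present. Its proof grades morphisms by idempotent scalars, as in~\cite{CH}, and enlarges the category of total maps of the splitting~\cite{CL,LL}.

\begin{theorem}\label{thm:embedding}
A monoidal restriction category $\cat{X}$ has a fully faithful strong monoidal restriction functor into $\cS[\cat{C},\ZI(\cat{C})]$ for some monoidal category $\cat{C}$ if and only if it satisfies {\upshape (T3)}.
\end{theorem}
\begin{proof}
A fully faithful restriction functor is bijective on each $\cO(A)$, so (T3) is necessary.

Assume (T3). We may take $\cat{X}$ to be strict, because its strictification has homsets of $\cat{X}$ as its homsets and inherits the restriction. Define the \emph{degree} $|f| \in \cO(I)$ of $f \colon A \to B$ by $\rest{f} = A \otimes |f|$. For $e \in \cO(I)$ write $e \bullet f$ for $e \otimes f = f \otimes e$. This action commutes with composition and tensor product in each variable, and $|f| \bullet f = f$. We have $|f \otimes g| = |f| \wedge |g|$, and also $|g \circ f| = |f| \wedge |g|$, since $\rest{g \circ f} = \rest{\rest{g} \circ f} = \rest{f \otimes |g|}$. Define $\cat{C}$ as follows:
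\begin{itemize}
\item objects are lists $(e;A_0,\ldots,A_n)$ with $n \geq 0$, $e \in \cO(I)$ and $A_i \in \cat{X}$;
\item morphisms $(e;A_0,\ldots,A_n) \to (e';B_0,\ldots,B_m)$ exist only if $n=m$ and $e \leq e'$, and are then lists of morphisms $f_i \colon A_i \to B_i$ of degree $e$;
\item composition is componentwise, with identities $(e \bullet A_i)_i$;
\item the tensor product of $(e;A_0,\ldots,A_n)$ and $(e';B_0,\ldots,B_m)$ is
\[ (e \wedge e';\, A_0,\ldots,A_{n-1},\,A_n \otimes B_0,\,B_1,\ldots,B_m), \]
and morphisms out of these objects are tensored by the same formula, after which $(e \wedge e') \bullet (-)$ is applied to each component.
\end{itemize}
The stated properties of degrees and of $\bullet$ make $\cat{C}$ a strict monoidal category with unit $(1;I)$.

Let $u_e \colon U_e = (e;I) \to (1;I)$ have component $e$. For every object $P$, both $u_e \otimes P \otimes U_e$ and $U_e \otimes P \otimes u_e$ are identities, so $u_e$ is a central idempotent. Conversely, a central idempotent has the form $u \colon (e;U) \to (1;I)$. For $Z=(1;I,I)$, the morphism
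\[ (e;U) \otimes Z \otimes u \colon (e;U,U) \to (e;U,I) \]
is invertible, and its last component is that of $u$. So that component is an isomorphism $(e;U) \to U_e$, and $u=u_e$ in $\ZI(\cat{C})$. As $u_e \leq u_{e'}$ exactly when $e \leq e'$, we get $\ZI(\cat{C}) \cong \cO(I)$.

Put $JA=(1;A)$ and $Jf=[u_{|f|},f]$. Since $JA \otimes U_e = (e;A)$, this is bijective on homsets, and it preserves restrictions and identities. It preserves composites by~\eqref{eq:Scomposition}, because $g \circ (|g| \bullet f) = g \circ f$. It preserves tensor products by~\eqref{eq:Stensor}, where $k$ is an identity.
\end{proof}

\begin{example}
Here it is essential to allow categories $\cat{C}$ without a braiding. Vector spaces with the trivial restriction satisfy (T3). A fully faithful strong monoidal restriction functor into $\cS[\cat{C},\ZI(\cat{C})]$ with $\cat{C}$ braided would send $0 \to I$ to a noninvertible central idempotent of $\cat{C}$. The target would then have at least two restriction idempotents on $I$, whereas the source has one. We do not characterise the categories that embed fully with $\cat{C}$ braided.
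\end{example}

\section{Comparison of axiomatisations}\label{sec:comparison}

This section shows that none of (T1)--(T4) can be omitted, even for firm symmetric categories, and then returns to the axioms of~\cite{HL}.

Most of the examples have the following form. Let $M$ be a commutative monoid and $N$ a semilattice. For $n \in N$, let $\leq_n$ be a preorder on $M$ compatible with multiplication, such that $x \leq_{n'} y$ implies $x \leq_n y$ when $n \leq n'$. Define a category with objects $M$, whose morphisms $x \to y$ are the $n \in N$ with $x \leq_n y$. Compose and tensor morphisms by meets, tensor objects by multiplication, and let the restriction of $n \colon x \to y$ be $n \colon x \to x$. The result is a symmetric monoidal restriction category satisfying (T3). Its total maps are monic, so it is firm and all its central idempotents are subunits.

\begin{example}\label{ex:five}
Let $N=\{0<1<2\}$ and $M=\{a_0,a_1,a_2,b_0,b_1\}$, with
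\[ a_ia_j = a_{\min(i,j)}, \qquad a_ib_j = b_{\min(i,j)}, \qquad b_ib_j = b_{\min(i,j)}. \]
The unit is $I=a_2$. Let no $a_i$ be comparable with any $b_j$, and put
\[
a_i \leq_n a_j \iff \min(i,n) \leq j, \qquad
b_i \leq_n b_j \iff i \leq j \text{ or } n \leq 1.
\]
These preorders are compatible with multiplication. For $n=2$ they compare indices. For $n \leq 1$ any two elements $b_i,b_j$ are related, so only products of elements $a_i$ need checking, and there the claim follows from monotonicity of $\min$. Call the resulting category $\cat{F}$.

Its subunits are the total maps $a_i \to a_2$. A scalar $n$ factors through $a_i$ exactly when $n \leq i$, so $a_i$ has extent $i$, and (T1) and (T2) hold. But (T4) fails: $b_1$ restricts to $a_1$, while $1 \colon b_1 \to b_0$ has no total extension.
\end{example}

\begin{proposition}\label{prop:independent}
For each of {\upshape (T1)--(T4)} there is a firm symmetric monoidal restriction category $\cat{X}$ with $\ZI(\cT[\cat{X}])=\ISub(\cat{X})$ that, over this base, violates that axiom and satisfies the other three.
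\end{proposition}
\begin{proof}
For (T1), take $M$ trivial and $N=\{0<1\}$. The only subunit is $1$, and its extent is the identity, so the scalar $0$ is not an extent.

For (T2), take $N$ trivial and $M=\{0<1\}$ under $\min$, with the given order. The only scalar is the identity. It is the extent of the subunit $1$, and does not factor through the subunit $0$.

For (T3), take finite sets and partial functions with the cartesian product. The central idempotents are the subunits $\emptyset$ and $1$, whose extents are the two scalars. Only the empty set restricts to $\emptyset$, so (T4) holds. A set with two elements has four restriction idempotents, so (T3) fails.

For (T4), take Example~\ref{ex:five}.
\end{proof}

We now recall the terminology of~\cite[Section~5]{HL}. A morphism $f \colon A \to B$ \emph{tensor-restricts} to a subunit $s$ if it factors through $B \otimes s$. It is \emph{tensor-total} if $1_A$ tensor-restricts to every subunit that $f$ does. A \emph{tensor-restriction point}, or \emph{point} for short, is a morphism $d \colon I \to X$ for which there is a tensor-total $d^\circ \colon X \to I$ with $d^\circ \circ d = \rest{d}$ and $d \circ d^\circ = \rest{d^\circ}$. The axioms of~\cite[Definition~5.7]{HL}, for a firm monoidal restriction category, are:
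\begin{enumerate}
\item[(TR1)] each $e \in \cO(I)$ is $s \circ d$ for a subunit $s$ and a point $d$;
\item[(TR2)] for each subunit $s$ there is a point $d$ with $s \circ d = \rest{d}$;
\item[(TR3)] axiom (T3) holds;
\item[(TR4)] tensor-total morphisms have unique total extensions;
\item[(TR5)] points have the left lifting property against subunits;
\item[(TR6)] points are closed under tensor product;
\item[(TR7)] points $d,d'$ with equal codomain have $d'=d \circ m$ for a unique scalar $m$.
\end{enumerate}

Since $d = d \circ 1 = d \circ \rest{d}$, the uniqueness in (TR7) makes every point total. Then (TR1) gives $\cO(I)=\{1\}$, and (TR3) makes every morphism total. So, as stated, the axioms exclude $\cS[\cat{C},\ISub(\cat{C})]$ whenever $\cat{C}$ has a nontrivial subunit. The evident remedies are to drop uniqueness, or to ask for a unique $m$ with $\rest{m}=\rest{d}$. Neither is enough.

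\begin{proposition}\label{prop:counterexample}
The category $\cat{F}$ satisfies {\upshape (TR1)--(TR6)} and both amended forms of {\upshape (TR7)}. It is not isomorphic, as a monoidal restriction category, to $\cS[\cat{C},\ISub(\cat{C})]$ for any firm $\cat{C}$.
\end{proposition}
\begin{proof}
The second claim follows from Corollary~\ref{cor:main}, because (T4) fails. Concretely, there are two morphisms $b_1 \to b_0$ in $\cat{F}$, but only one in $\cS[\cT[\cat{F}],\ISub(\cat{F})]$.

The morphisms out of $I$ are $d=n \colon a_2 \to a_i$ with $n \leq i$, and the only candidate for $d^\circ$ is $n \colon a_i \to a_2$. This tensor-restricts to $a_j$ exactly when $n \leq j$, while the identity on $a_i$ does so exactly when $i \leq j$. So the points are precisely the morphisms $d_i = i \colon a_2 \to a_i$. Axioms (TR1), (TR2), (TR6) and the amended (TR7) follow at once, and we already know (TR3).

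For (TR5), consider a commuting square from $d_i$ to the subunit $a_j \to a_2$, with side $n \colon a_i \to a_2$. The opposite side must be $\min(i,n) \colon a_2 \to a_j$, so $\min(i,n) \leq j$. Then $n \colon a_i \to a_j$ is a diagonal.

For (TR4), total extensions are unique because there is at most one total map between two objects. A morphism $n \colon a_i \to a_j$ tensor-restricts to $a_n$. If it is tensor-total, then $i \leq n$, so $i = \min(i,n) \leq j$ and a total extension exists. Among the morphisms $b_i \to b_j$, only those of type $b_1 \to b_0$ lack a total extension. They tensor-restrict to $a_0$, since $b_0a_0=b_0$. The identity on $b_1$ does not, as there is no total map $b_1 \to b_0$. So they are not tensor-total.
\end{proof}

The gap in the earlier argument is in the proof of~\cite[Proposition~5.14]{HL}, which asserts that every morphism becomes tensor-total after tensoring with the subunit on which it is defined. This fails for the total zero map on a nonzero vector space. Axiom (T4) avoids the problem by placing its hypothesis on the domain of a morphism instead of on the morphism.

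Finally, the condition on extents in Theorem~\ref{thm:equivalence} cannot be omitted. Let $\cat{C}$ be the semilattice $\{0<1<2\}$, and define $\theta(2)=2$ and $\theta(1)=\theta(0)=0$. By Proposition~\ref{prop:functors}, the pair $(1_{\cat{C}},\theta)$ gives a strict monoidal restriction endofunctor of $\cS[\cat{C},\ISub(\cat{C})]$. It fixes all total maps, and so preserves subunits, but it is not the identity. Hence $\cT$ is not faithful on the morphisms of~\cite[Definition~5.17]{HL}, and the second part of Theorem~\ref{thm:equivalence} should take the place of~\cite[Theorem~5.18]{HL}.

\end{document}
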